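\documentclass[leqno,oneside,a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\theoremstyle{plain}
\newtheorem{theo}{\sc Theorem}
\newtheorem{de}[theo]{\sc Definition}
\newtheorem{lem}[theo]{\sc Lemma}
\newtheorem{prop}[theo]{\sc Proposition}
\newtheorem{cor}[theo]{\sc Corollary}

\newcommand{\NF}{\mathsf{NF}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\halt}{\mathsf{h}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\emp}{\varnothing}
\newcommand{\mc}{\mathcal}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\allowdisplaybreaks

\begin{document}
\title[Universal-existential sentences in $\NF$]{The Decision Problem for Universal-Existential Sentences in New Foundations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that no algorithm determines which $\forall^*\exists^*$ sentences are consistent with Quine's set theory $\NF$. To each Turing machine we assign an $\exists^*\forall\forall$ sentence which is a theorem of $\NF$ if the machine halts, and is otherwise independent of every consistent stratified extension of $\NF$. Hence the $\exists^*\forall\forall$ theorems of $\NF$ form a complete recursively enumerable set, whereas those of $\ZF$ are known to form a recursive one. The proof combines a form of self-reference for stratified definitions with a class of models, built from indiscernibles, in which membership cycles can be unwound.
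\end{abstract}
\maketitle

\section{Introduction}

Sentences with one alternation of quantifiers have been a testing ground for decision procedures since Ramsey \cite{ram30} showed that satisfiability is decidable for relational $\exists^*\forall^*$ sentences with equality. The matter is more delicate when the relation is membership and the axioms of a set theory are in force, but for well-founded sets the outcome is again positive. Bell\`e and Parlamento \cite{bp06} proved that truth in the cumulative hierarchy is decidable for $\exists^*\forall\forall$ sentences, and that $\ZF$ decides all of them. Omodeo and Policriti \cite{op12} extended decidability to all prenex $\exists^*\forall^*$ sentences.

For Quine's New Foundations, $\NF$ \cite{qui37}, the starting point is Hinnion's theorem \cite{hin75} that every logically consistent $\exists^*$ sentence is provable. The next case is Forster's universal-existential problem: which $\forall^*\exists^*$ sentences are consistent with $\NF$? Here $\NF$ is no longer complete, since it does not decide whether some set is its own singleton \cite{sco62}. The expected answer, as formulated by Dawar, Forster and McKenzie \cite[\S1]{dfm17}, has two parts. The stratified sentences should all be decided by $\NF$, and the unstratified ones should yield to Rieger--Bernays permutation methods.\footnote{We read the second part as concerning the sentences that $\NF$ leaves undecided. Some unstratified sentences, such as $\exists x(x\in x)$, are theorems.} They prove the first part for sentences whose existential variables have pairwise distinct types or all have the same type. Together, the two parts would solve the decision problem. Given $\varphi$, one would search simultaneously for a refutation of $\varphi$ in $\NF$ and for a proof in $\NF$ that $\varphi$ holds in some permutation model. As $\NF$ is consistent, by the theorem of Holmes and Wilshaw \cite{hw}, exactly one search would succeed.

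In this paper we solve the decision problem in the negative. From a Turing machine we compute a sentence $\sigma$ with prefix $\exists^*\forall\forall$ such that, for every consistent extension $S$ of $\NF$ by stratified axioms,
\[
S\vdash\sigma\quad\Leftrightarrow\quad\text{the machine halts on the empty tape.}
\]
So consistency with $\NF$ is $\Pi^0_1$-complete already for $\forall^*\exists\exists$ sentences. It follows that no recursively enumerable stock of consistency proofs, whether by permutations or by any other means, covers all the $\forall^*\exists^*$ sentences consistent with $\NF$.

Two obstacles have to be overcome. First, an $\exists^*\forall^*$ sentence cannot say that each step of a computation is followed by another. Extensionality does produce some sets besides the named witnesses, as has been exploited since Parlamento and Policriti's formulation of the axiom of infinity \cite{pp88}, but the results for $\ZF$ show the limits of this device. We use it only to obtain a membership cycle of unspecified length. The steps of the computation are then supplied by the model. We construct models in which a self-membered set has a descending sequence of copies, and in which every cycle through the set is unwound along that sequence.

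Second, when the machine halts we need witnesses in \emph{every} model of $\NF$. They must lie on membership cycles and have a prescribed shape, although $\NF$ does not prove that even the equation $x=\{\emp,x,\{x\}\}$ has a solution. We obtain them from a stratified term that is given a table of its own values as an argument, in the manner of Kleene's recursion theorem.

The models are made from known ingredients. Permutation methods were brought to $\NF$ by Scott \cite{sco62} and developed by Henson \cite{hen73}; see \cite{for95} for a general account. Their use to exclude small self-membered sets goes back to Boffa and P\'etry \cite{bp93} and was taken further by Forster \cite{for06}. Indiscernibles were applied to $\NF$ by K\"orner \cite{kor94}.

\subsection{Plan of the paper}
In \S\ref{sec:rules} we fix a convenient model of computation and write down the sentences. \S\ref{sec:self} contains the self-referential construction inside $\NF$, and \S\ref{sec:models} the construction of the models. In \S\ref{sec:main} we combine the two to prove the main theorem, and we draw its consequences. Two standard arguments are deferred to the appendices.

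\section{Queue rules and their sentences}\label{sec:rules}

\subsection{New Foundations}
Our language has only $\in$ and $=$. A formula is \emph{stratified} if integers, called types, can be assigned to its variables so that $y$ and $z$ have the same type whenever $y=z$ occurs, and the type of $z$ exceeds that of $y$ by one whenever $y\in z$ occurs. The axioms of $\NF$ are extensionality and comprehension for stratified formulas. A \emph{stratified extension} of $\NF$ is obtained by adding a set, possibly empty, of stratified sentences.

A stratified term is a set abstract defined by a stratified formula. Its type is one above that of its members. Different occurrences of a closed stratified term, or of a parameter in an instance of comprehension, may receive different types. We write $V$ for the universal set and $\iota y$ for $\{y\}$. The sets $\emp,\iota\emp,\iota^2\emp,\ldots$ are provably distinct.

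Since $\NF$ proves the axiom of infinity \cite{spe53}, Quine's ordered pair \cite{qui45} is available. All we need to know is that $\lan y,z\ran$ is a stratified term \emph{of the same type as $y$ and $z$}, and that it determines $y$ and $z$. Longer tuples are formed by iteration. Numerical indices always range over the integers of the metatheory.

\subsection{Queue rules}
We use recurrences in which each value depends on the previous one and on one further value, a fixed distance back.

\begin{de}[Queue rule]
A \emph{queue rule} consists of a finite set $Q$ of states, two distinct states $0,\halt\in Q$, and a function $F\colon Q\times Q\to Q\setminus\{0\}$. For $p\geq2$, its \emph{run with delay $p$} is the sequence $(s_j)_{j\in\mathbb Z}$ given by
\[
s_j=0\quad(j\leq0),\qquad\qquad s_j=F(s_{j-1},s_{j-p})\quad(j\geq1).
\]
The rule \emph{halts} if $\halt$ occurs in its run with delay $p$ for some $p\geq 2$.
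\end{de}

We denote the rule by $F$ and put $L:=Q\setminus\{\halt\}$. Notice that $s_j=0$ only for $j\leq0$. The delay plays the role of the length of a tape, and the next lemma is a routine simulation, given in Appendix A.

\begin{lem}\label{lem:turing}
From a Turing machine one can compute a queue rule that halts if and only if the machine halts on the empty tape.
\end{lem}

\subsection{The sentences}
The sentence attached to $F$ has existential variables $e,v,x,c,R$ and $A_q,B_q,W_q$ for $q\in L$. All of them range over sets. For $q\in L$ we define a quantifier-free formula $\St_q(u)$, read `$u$ is in state $q$':
\begin{align*}
\St_0(u)&:=\;u=x,\\
\St_q(u)&:=\;u\neq x\wedge\bigvee_{\substack{q',q''\in L\\F(q',q'')=q}}(u\in A_{q'}\wedge u\in B_{q''})\qquad(q\neq0).
\end{align*}
An empty disjunction is false.

\begin{de}[The sentence $\sigma_F$]\label{def:sigma}
Let $\theta_F$ be the conjunction of the following formulas, the last two being taken for every $q\in L$:
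\begin{align*}
\tag{\textsc{const}}&y\notin e\wedge y\in v\\
\tag{\textsc{root}}&x\in x\wedge e\in x\wedge c\in x\wedge c\in R\wedge e\notin R\wedge\textstyle\bigwedge_{q\in L\setminus\{0\}}x\notin A_q\\
\tag{\textsc{return}}&u\in R\wedge y\in u\;\to\;y\in R\vee y=x\\
\tag{\textsc{step}$_q$}&\St_q(u)\wedge y\in u\;\to\;v\notin y\wedge(e\in y\to y\in A_q)\wedge(e\notin y\to y\in W_q)\\
\tag{\textsc{wire}$_q$}&u\in W_q\wedge y\in u\;\to\;(e\in y\to y\in B_q)\wedge(e\notin y\to y\in W_q).
\end{align*}
The sentence $\sigma_F$ is the existential closure of $\forall u\forall y\,\theta_F$.
\end{de}

The first clause says that $e=\emp$ and $v=V$. A set in state $q$ passes this state downwards in two ways. Its members that contain $\emp$ receive it at once and record it in $A_q$. Its other members act as wires: the state travels along them, through $W_q$, until it reaches a set that contains $\emp$, where it is recorded in $B_q$. A set that has received a state in both ways computes its own state by $F$. The purpose of $R$ is to provide a wire leading from $x$ back to $x$, whose length will determine the delay.

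\section{Self-reference by stratified definitions}\label{sec:self}

Fix integers $D\geq p\geq2$. We are after a substitute for a solution of the equation $x=\{\emp,x,\iota^{p-1}x\}$. It will be one of a family of sets indexed by tuples $(b_0,\ldots,b_D)$, in which passing to a member shifts the tuple to the left.

Throughout this section the variable $b_i$ has type $-i$. We put
\[
[b_k,b_{k+1},\ldots,b_{k+n}]:=\lan b_k,\iota b_{k+1},\ldots,\iota^nb_{k+n}\ran.
\]
This term is stratified, has type $-k$, and determines its arguments. A \emph{marker} is a set of the form $\{\emp,\{z\}\}$. Since a marker has exactly two elements, neither $\emp$ nor a singleton is a marker, and so no marker has a marker as a member. We let
\[
m(b_k,\ldots,b_{k+D}):=\{\emp,\{[b_k,\ldots,b_{k+D}]\}\},
\]
a term of type $2-k$.

\begin{prop}[Self-reference]\label{prop:self}
There are a stratified term $C(b_0,\ldots,b_D)$ and a closed stratified term $\alpha$ such that $\NF$ proves the following, for all $\vec b=(b_0,\ldots,b_D)$.
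\begin{enumerate}[label=\textup{(\roman*)}]
\item $\emp\in C(\vec b)$, $V\notin C(\vec b)$, and $m(\vec b)$ is the only marker in $C(\vec b)$.
\item If $b_0=\dots=b_{p-1}=\alpha$, then
\begin{align*}
C(\vec b)=\{\emp,m(\vec b)\}&\cup\{C(b_1,\ldots,b_{D+1}):b_{D+1}\in V\}\\
&\cup\{\iota^{p-1}C(b_p,\ldots,b_{D+p}):b_{D+1},\ldots,b_{D+p}\in V\}.
\end{align*}
\end{enumerate}
\end{prop}

The equation in (ii) cannot serve as a definition, because it is circular. We unfold it until the types have dropped below that of $b_0$, and from there on we read $b_0$ as a table of values. The set $\alpha$ will be the correct table.

\begin{proof}
We define stratified terms $C_k(b_0,\ldots,b_{D+k})$ of type $3-k$, for $0\leq k\leq p+3$, by downward recursion on $k$. For $4\leq k\leq p+3$ let
\begin{equation}\label{eq:table}
C_k(b_0,\ldots,b_{D+k}):=\{w:\lan\iota^k\emp,[b_1,\ldots,b_{D+k}],\iota^{k-3}w\ran\in b_0\}.
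\end{equation}
If $w$ has type $2-k$, then the triple has type $-1$, as a member of $b_0$ should. For $k=3,2,1,0$ let
\begin{equation}\label{eq:unfold}
\begin{split}
C_k(b_0,&\ldots,b_{D+k}):=\{\emp,m(b_k,\ldots,b_{D+k})\}\\
&\cup\{C_{k+1}(b_0,\ldots,b_{D+k+1}):b_{D+k+1}\in V\}\\
&\cup\{\iota^{p-1}C_{k+p}(b_0,\ldots,b_{D+k+p}):b_{D+k+1},\ldots,b_{D+k+p}\in V\}.
\end{split}
\end{equation}
All the displayed members have type $2-k$, so this term too is stratified and has type $3-k$. We put $C:=C_0$ and
\[
\alpha:=\bigcup_{k=4}^{p+3}\big\{\lan\iota^k\emp,[b_1,\ldots,b_{D+k}],\iota^{k-3}w\ran:w\in C_{k-1}(b_1,\ldots,b_{D+k})\big\},
\]
where $w,b_1,\ldots,b_{D+k}$ are bound. Here the arguments of $C_{k-1}$ are one type lower than in its definition, so that $C_{k-1}(b_1,\ldots,b_{D+k})$ has type $3-k$ and $w$ again has type $2-k$. Thus $\alpha$ is a closed stratified term.

We claim that, for $1\leq k\leq p+3$ and all $b_1,\ldots,b_{D+k}$,
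\begin{equation}\label{eq:shift}
C_k(\alpha,b_1,\ldots,b_{D+k})=C_{k-1}(b_1,\ldots,b_{D+k}).
\end{equation}
For $k\geq4$ this follows from \eqref{eq:table} and the definition of $\alpha$, because the triple determines $k$, the $b_i$, and $w$. For $k=3,2,1$ we argue by downward induction. By \eqref{eq:unfold} and the claim for $k+1$ and $k+p$, the left-hand side of \eqref{eq:shift} is
\begin{align*}
\{\emp,m(b_k,\ldots,b_{D+k})\}&\cup\{C_k(b_1,\ldots,b_{D+k+1}):b_{D+k+1}\in V\}\\
&\cup\{\iota^{p-1}C_{k+p-1}(b_1,\ldots,b_{D+k+p}):b_{D+k+1},\ldots,b_{D+k+p}\in V\}.
\end{align*}
This is what \eqref{eq:unfold} gives for $C_{k-1}(b_1,\ldots,b_{D+k})$, which proves the claim.

Suppose that $b_0=\dots=b_{p-1}=\alpha$. One application of \eqref{eq:shift} gives $C_1(b_0,\ldots,b_{D+1})=C(b_1,\ldots,b_{D+1})$, and $p$ applications give $C_p(b_0,\ldots,b_{D+p})=C(b_p,\ldots,b_{D+p})$. So (ii) follows from \eqref{eq:unfold} for $k=0$.

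For (i), observe that every value of $C_1$ or $C_2$ has a marker as a member and hence is not a marker. As $p\geq2$, the last set in \eqref{eq:unfold} consists of singletons. Therefore, for $k=0,1$, the only marker in $C_k(b_0,\ldots,b_{D+k})$ is $m(b_k,\ldots,b_{D+k})$. In particular no value of $C_1$ is $V$. The remaining members of $C(\vec b)$ have at most two elements, so $V\notin C(\vec b)$.
\end{proof}

We call the values of $C$ \emph{cells}. By (i), a cell $C(\vec b)$ determines $\vec b$, and no cell is $\emp$, $V$, or a marker.

\section{Models with copy maps}\label{sec:models}

We now turn to the models in which $\sigma_F$ will fail. Only the following four properties are needed.

\begin{de}[Copy maps]\label{def:copy}
Let $\mc N\vDash\NF$. A sequence $(\tau_n)_{n\in\omega}$ of functions from the domain of $\mc N$ to itself is a sequence of \emph{copy maps} if for all $x,y$ and $n$, with $\in$, $\emp$ and $V$ understood in $\mc N$:
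\begin{enumerate}[label=\textup{(C\arabic*)}]
\item $y\in x$ if and only if $\tau_ny\in\tau_{n+1}x$;
\item $\tau_kx=x$ for all sufficiently large $k$;
\item $\tau_n\emp=\emp$;
\item if $x\neq\emp$ and $V\notin x$, then $V\in\tau_0x$.
\end{enumerate}
\end{de}

The maps are not required to be sets of $\mc N$. One may think of $\tau_nx$ as a copy of $x$ that has been damaged $n$ levels down. We obtain such maps by altering the membership relation of a given model. The next lemma is a case of the standard preservation theorem for permutation models \cite{for95}; a proof is included in Appendix B.

\begin{lem}[Permutations]\label{lem:perm}
Let $\mc M=(M,\in)\vDash\NF$, let $\eta$ be an automorphism of $\mc M$, and let $\pi\in M$ be a permutation of $V$ in the sense of $\mc M$. Put
\[
y\mathrel{E}x\quad:\Leftrightarrow\quad\eta(y)\in\pi(x).
\]
Then $(M,E)$ satisfies the same stratified sentences as $\mc M$. In particular it is a model of $\NF$.
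\end{lem}

\begin{prop}[Existence]\label{prop:copy}
Every consistent stratified extension $S$ of $\NF$ has a model with copy maps.
\end{prop}

\begin{proof}
We first define, in $\NF$, a permutation $\pi_a$ for each set $a$. Let
\[
g(a,z):=\{V\}\cup\{\lan w,\emp\ran:w\in\lan a,z\ran\}\cup\{\lan w,V\ran:w\in\lan a,z\ran\}.
\]
This is a stratified term of the same type as $a$ and $z$. At most one of $\lan w,\emp\ran$ and $\lan w,V\ran$ equals $V$, so $w\in\lan a,z\ran$ if and only if both belong to $g(a,z)$. Hence $g(a,z)$ determines $a$ and $z$. Moreover $g(a,z)\neq V$, as it omits at least one of $\lan\emp,\iota\emp\ran$ and $\lan V,\iota\emp\ran$.

Let $Z:=\{z:z\neq\emp\wedge V\notin z\}$. No value of $g$ lies in $Z$. So there is a permutation $\pi_a$ of $V$ which exchanges $z$ and $g(a,z)$ for each $z\in Z$ and fixes everything else. It is a set by stratified comprehension, and it fixes $\emp$ and $V$.

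All models of $S$ are infinite. By the Ehrenfeucht--Mostowski theorem \cite{em56}, $S$ has a model $\mc M$ which, after an expansion by Skolem functions, is generated by distinct order-indiscernibles $(a_t)_{t\in\mathbb Q}$. Each order-automorphism $\gamma$ of $\mathbb Q$ induces a unique automorphism $\widehat\gamma$ of the expanded structure with $\widehat\gamma(a_t)=a_{\gamma(t)}$, and $\gamma\mapsto\widehat\gamma$ respects composition.

Choose an order-automorphism $\gamma_0$ of $\mathbb Q$ that is the identity outside $(-1,1)$ and has $\gamma_0(0)=1/2$. Put $\gamma_n(t):=\gamma_0(t-n)+n$ and $\tau_n:=\widehat{\gamma_n}$. Let $\eta$ be the automorphism induced by $t\mapsto t+1$, and let $\pi:=\pi_{a_0}$. Then, for $n\geq0$ and all $x$,
\begin{equation}\label{eq:commute}
\eta(\tau_nx)=\tau_{n+1}\eta(x),\qquad\qquad\pi(\tau_{n+1}x)=\tau_{n+1}\pi(x).
\end{equation}
The first equation holds because $\gamma_n(t)+1=\gamma_{n+1}(t+1)$. The second holds because $\pi$ is definable from $a_0$, which $\tau_{n+1}$ fixes.

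Let $\mc N:=(M,E)$ be as in Lemma \ref{lem:perm}, so that $\mc N\vDash S$. Since $\pi$ fixes the empty set and the universal set of $\mc M$, these are also the empty set and the universal set of $\mc N$. Both are fixed by all automorphisms of $\mc M$. This gives (C3), and it shows that $V\mathrel Ex$ if and only if $V\in\pi(x)$.

For (C1), by \eqref{eq:commute},
\[
\tau_ny\mathrel E\tau_{n+1}x\;\Leftrightarrow\;\tau_{n+1}\eta(y)\in\tau_{n+1}\pi(x)\;\Leftrightarrow\;\eta(y)\in\pi(x)\;\Leftrightarrow\;y\mathrel Ex.
\]
For (C2), $x$ is the value of a Skolem term at finitely many $a_t$, and $\gamma_k$ fixes all these $t$ when $k$ is large.

For (C4), suppose that $x\neq\emp$ and that $V\mathrel Ex$ fails. Then $z:=\pi(x)$ lies in $Z$, so $x=\pi(z)=g(a_0,z)$ and $\tau_0x=g(a_{1/2},\tau_0z)$. This set is not in $Z$, and it is not of the form $g(a_0,z')$. So $\pi$ fixes it. Therefore $V\in\pi(\tau_0x)$, that is, $V\mathrel E\tau_0x$.
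\end{proof}

\section{Undecidability}\label{sec:main}

\subsection{The status of $\sigma_F$}
We can now state the main result.

\begin{theo}\label{thm:main}
Let $F$ be a queue rule. If $F$ halts, then $\NF\vdash\sigma_F$. If $F$ does not halt, then $\sigma_F$ is independent of every consistent stratified extension of $\NF$.
\end{theo}

The proof is divided into three lemmas. We begin with the halting case, where the cells of \S\ref{sec:self} are sorted into generations and the $j$th generation is given the state $s_j$.

\begin{lem}[Provability]\label{lem:prov}
If $F$ halts, then $\NF\vdash\sigma_F$.
\end{lem}

\begin{proof}
Let $(s_j)$ be a run with delay $p$ in which $\halt$ occurs, and let $J\geq1$ be least with $s_J=\halt$. Apply Proposition \ref{prop:self} with $D:=J+p$, and reason in $\NF$. Put
\[
x:=C(\alpha,\ldots,\alpha),\qquad G_0:=\{x\},
\]
and for $1\leq j\leq D$
\[
G_j:=\{C(\vec b):b_0=\dots=b_{D-j}=\alpha\wedge b_{D-j+1}\neq\alpha\}.
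\]
Here each $b_i$ is compared with its own occurrence of $\alpha$, so the $G_j$ are sets. They are pairwise disjoint, because a cell determines its arguments.

Let $u\in G_j$ with $0\leq j<J$. Since $D-j>p$, Proposition \ref{prop:self}(ii) applies to $u$. If $j\geq1$, then shifting the arguments by one place leads into $G_{j+1}$, and shifting them by $p$ places leads into $G_{j+p}$. If $j=0$, the two shifts lead into $G_0\cup G_1$ and $G_0\cup\dots\cup G_p$, respectively. As $s_i=0$ for $i\leq0$, in either case every member of $u$ is of one of the following kinds:
\begin{enumerate}[label=(\alph*)]
\item $\emp$;
\item a marker;
\item a member of some $G_i$ with $0\leq i\leq J$ and $s_{i-1}=s_j$;
\item $\iota^{p-1}z$, for $z$ in some $G_i$ with $0\leq i<J+p$ and $s_{i-p}=s_j$.
\end{enumerate}

We take $e:=\emp$, $v:=V$, $c:=\iota^{p-1}x$, $R:=\{\iota x,\ldots,\iota^{p-1}x\}$, and for $q\in L$
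\begin{align*}
A_q&:=\{y:y\text{ is a marker}\}\cup\bigcup\{G_i:0\leq i\leq J,\ s_{i-1}=q\},\\
B_q&:=\bigcup\{G_i:0\leq i<J+p,\ s_{i-p}=q\},\\
W_q&:=\{\emp\}\cup\bigcup_{n=1}^{p-1}\{\iota^nz:z\in B_q\}.
\end{align*}
These are finite unions of sets, and hence sets.

The clauses (\textsc{const}) and (\textsc{return}) are clear. By Proposition \ref{prop:self}(ii), $\emp$, $x$ and $c$ are members of $x$. Also $c\in R$ and $\emp\notin R$. Since $x$ is not a marker, lies only in $G_0$, and $s_{-1}=0$, we have $x\notin A_q$ for $q\neq0$. This verifies (\textsc{root}).

For (\textsc{wire}$_q$), let $y\in u\in W_q$. Then $y=\iota^{n-1}z$ with $z\in B_q$ and $1\leq n\leq p-1$. If $n=1$, then $\emp\in y$ and $y\in B_q$. If $n>1$, then $\emp\notin y$ and $y\in W_q$.

For (\textsc{step}$_q$), we first check that $\St_q(u)$ implies $u\in G_j$ for some $0\leq j<J$ with $s_j=q$. If $q=0$, take $j=0$. Otherwise $u\neq x$ and $u\in A_{q'}\cap B_{q''}$, where $F(q',q'')=q$. Being in $B_{q''}$, the set $u$ is a cell in a unique $G_j$, and $s_{j-p}=q''$. It is not a marker, so $j\leq J$ and $s_{j-1}=q'$. Since $u\neq x$ we have $j\geq1$, whence $s_j=q$. As $q\neq\halt$, it follows that $j<J$.

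So any $y\in u$ is of one of the kinds (a)--(d), with $s_j=q$. In cases (b) and (c) we have $\emp\in y$, $V\notin y$ and $y\in A_q$. In cases (a) and (d) any member of $y$ is a cell or a singleton. So $\emp\notin y$ and $V\notin y$, and moreover $y\in W_q$.
\end{proof}

For the converse we work in a model with copy maps, and the argument has two stages. The wire that starts at $c$ cannot stop, by extensionality, and it cannot go on forever, since a copy of it would reach $V$. It therefore returns to $x$. The copy maps then unwind this cycle and the loop $x\in x$ into the two kinds of links required for a run of $F$.

\begin{lem}[Main Lemma]\label{lem:main}
Let $\mc N\vDash\NF$ have copy maps. If $F$ does not halt, then $\mc N\vDash\neg\sigma_F$.
\end{lem}

\begin{proof}
Suppose that $F$ does not halt and that $\sigma_F$ has witnesses in $\mc N$, named as in Definition \ref{def:sigma}. We argue about $\mc N$ from outside. By (\textsc{const}), $e=\emp$ and $v=V$. By (\textsc{root}), $x\neq\emp$, and (\textsc{step}$_0$) with $u=y=x$ gives $V\notin x$, so that $x\neq V$.

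Neither $\emp$ nor $V$ belongs to $R\cup\{x\}$. Indeed $\emp\notin R$ by (\textsc{root}), and $V\in R$ would give $\emp\in R\cup\{x\}$ by (\textsc{return}). By extensionality and (\textsc{return}), it follows that
\begin{equation}\label{eq:R}
\text{every $u\in R$ has a member, and }\emp\notin u\text{ and }V\notin u.
\end{equation}

\emph{Claim 1. There are $n\geq1$ and $c_1,\ldots,c_n\in R$ with $c=c_1\ni c_2\ni\dots\ni c_n\ni x$.}

Suppose not. By (\textsc{return}) and induction on length, every finite descending $\in$-sequence starting at $c$ then lies entirely in $R$. Using (C2), choose $k$ with $\tau_kc=c$. By \eqref{eq:R} there is a sequence $c=d_0\ni d_1\ni\dots\ni d_k$, and we have $d_k\neq\emp$ and $V\notin d_k$. Now (C1) and (C4) yield
\[
c=\tau_kd_0\ni\tau_{k-1}d_1\ni\dots\ni\tau_0d_k\ni V.
\]
Hence $V\in R$, a contradiction. This proves Claim 1.

Let $p:=n+1$, and let $(s_j)$ be the run of $F$ with delay $p$. Since $F$ does not halt, every $s_j$ is in $L$. Write $x_k:=\tau_kx$. By (C4), $V\in x_0$, so $x_0\neq x$. By (C2) there is a least $N$ such that $x_k=x$ for all $k\geq N$. Thus $N\geq1$ and $x_{N-1}\neq x$.

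\emph{Claim 2. For every $k\geq1$, $\St_{s_{N-k}}(x_k)$ holds.}

For $k\geq N$ this says that $x_k=x$. For $1\leq k<N$ we use downward induction. Put $q':=s_{N-k-1}$ and $q'':=s_{N-k-p}$, so that $\St_{q'}(x_{k+1})$ and $\St_{q''}(x_{k+p})$ hold by the induction hypothesis.

From $x\in x$ and $\emp\in x$ we obtain $x_k\in x_{k+1}$ and $\emp\in x_k$, by (C1) and (C3). So $x_k\in A_{q'}$ by (\textsc{step}$_{q'}$). Next, (C1) applied to $x\ni c_1\ni\dots\ni c_n\ni x$ gives
\[
x_{k+p}\ni\tau_{k+n}c_1\ni\tau_{k+n-1}c_2\ni\dots\ni\tau_{k+1}c_n\ni x_k.
\]
By \eqref{eq:R}, (C1) and (C3), none of the $n$ intermediate sets contains $\emp$. The first of them is therefore in $W_{q''}$ by (\textsc{step}$_{q''}$). By (\textsc{wire}$_{q''}$) so are the others, and finally $x_k\in B_{q''}$.

Moreover $x_k\neq x$. For $k=N-1$ this was noted above. For $k<N-1$ we have $q'\neq0$, so $x\notin A_{q'}$ by (\textsc{root}), whereas $x_k\in A_{q'}$. Since $s_{N-k}=F(q',q'')$ belongs to $L\setminus\{0\}$, we conclude that $\St_{s_{N-k}}(x_k)$ holds. This proves Claim 2.

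In particular $\St_q(x_1)$ holds for some $q\in L$. By (C1), $x_0\in x_1$, so (\textsc{step}$_q$) gives $V\notin x_0$. This contradicts $V\in x_0$.
\end{proof}

It remains to see that $\sigma_F$ is never refutable.

\begin{lem}[Consistency]\label{lem:cons}
Every consistent stratified extension $S$ of $\NF$ has a model in which $\sigma_F$ holds for all $F$.
\end{lem}

\begin{proof}
In a model of $S$ let $a:=V$ and $b:=V\setminus\{\emp\}$. The sets $a$, $b$, $\{\emp,a,b\}$, $\{a\}$, $\emp$ are distinct. Let $\pi$ exchange $a$ with $\{\emp,a,b\}$, exchange $b$ with $\{a\}$, and fix everything else. Lemma \ref{lem:perm}, with $\eta$ the identity, gives a model of $S$ in which $a$ is a solution $x$ of $x=\{\emp,x,\{x\}\}$.

In that model take $e:=\emp$, $v:=V$, $c:=\{x\}$, $R:=\{c\}$, $A_0:=B_0:=\{x\}$, $W_0:=\{\emp,c\}$, and $A_q:=B_q:=W_q:=\emp$ for $q\neq0$. Then $\St_q(u)$ holds only for $q=0$ and $u=x$. The clauses of $\theta_F$ follow by inspecting the members of $x$ and of $c$.
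\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first assertion is Lemma \ref{lem:prov}. Suppose that $F$ does not halt, and let $S$ be a consistent stratified extension of $\NF$. Then $S\nvdash\sigma_F$ by Proposition \ref{prop:copy} and Lemma \ref{lem:main}, and $S\nvdash\neg\sigma_F$ by Lemma \ref{lem:cons}.
\end{proof}

\subsection{The universal-existential problem}
The following corollary applies in particular to $\NF$ itself, which is consistent by \cite{hw}. Completeness refers to many-one reducibility, and we identify $\neg\sigma_F$ with its prenex form.

\begin{cor}\label{cor:undec}
Let $S$ be a consistent stratified extension of $\NF$. None of the following sets is recursive:
\begin{enumerate}[label=\textup{(\roman*)}]
\item the $\exists^*\forall\forall$ sentences provable in $S$;
\item the $\forall^*\exists\exists$ sentences consistent with $S$;
\item the $\forall^*\exists\exists$ sentences independent of $S$.
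\end{enumerate}
If $S$ is recursively enumerable, then the first is $\Sigma^0_1$-complete and the other two are $\Pi^0_1$-complete.
\end{cor}

\begin{proof}
The sentence $\sigma_F$ is computable from $F$. By Lemma \ref{lem:turing} and Theorem \ref{thm:main}, the halting problem reduces to (i) by way of $\sigma_F$, and its complement reduces to (ii) and (iii) by way of $\neg\sigma_F$. For recursively enumerable $S$ the matching upper bounds are immediate.
\end{proof}

\begin{cor}\label{cor:methods}
Let $\Gamma$ be a recursively enumerable set of sentences, each consistent with $\NF$. Then some unstratified $\forall^*\exists\exists$ sentence outside $\Gamma$ is independent of every consistent stratified extension of $\NF$.
\end{cor}

\begin{proof}
The set of rules $F$ with $\neg\sigma_F\in\Gamma$ is recursively enumerable, and by Lemma \ref{lem:prov} none of them halts. By Lemma \ref{lem:turing} the rules that do not halt are not recursively enumerable, so one of them has $\neg\sigma_F\notin\Gamma$. This sentence contains $x\in x$ and is therefore unstratified. Now apply Theorem \ref{thm:main}.
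\end{proof}

For instance, $\Gamma$ may be the set of $\varphi$ for which $\NF$ proves that $\varphi$ holds in some permutation model. If $\ZFC$ is consistent, it may also be the set of $\varphi$ for which $\ZFC$ proves the consistency of $\NF+\varphi$, and likewise for any consistent recursively enumerable extension of $\ZFC$. So the second part of the conjecture in \cite{dfm17} fails, and continues to fail if permutations are replaced by any effective method of proving consistency.

\section{Conclusion}

We have shown that the $\forall^*\exists^*$ sentences consistent with $\NF$ admit no effective description. Two existential quantifiers suffice for this, and adding stratified axioms does not help. All our sentences are unstratified, so the argument has no bearing on the first part of the conjecture in \cite{dfm17}.

We have not determined the smallest undecidable prefix classes. Hinnion's theorem makes consistency with $\NF$ decidable for $\exists^*$ sentences, and our reduction does not reach the prefixes $\forall^*\exists$ and $\forall\exists^*$. Nor have we settled whether a single model of $\NF$ can satisfy all the $\forall^*\exists^*$ sentences that are individually consistent with it. For the sentences $\neg\sigma_F$ any model with copy maps does so.

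\section*{Appendix A: Turing machines and queue rules}

\begin{proof}[Proof of Lemma \ref{lem:turing}]
Write the state of the machine on the scanned square. Its computation on the empty two-way tape then becomes a sequence of configurations $K_r\colon\mathbb Z\to\Sigma$, for $r\geq0$, over a finite alphabet $\Sigma$. There are a blank $\square$, a start symbol $*$, a set $H\subseteq\Sigma\setminus\{\square\}$ of halting symbols, and a map $\delta\colon\Sigma^3\to\Sigma$ with $\delta(\square,\square,\square)=\square$, all computable from the machine, such that $K_0(0)=*$, $K_0(i)=\square$ for $i\neq0$, and
\[
K_{r+1}(i)=\delta(K_r(i-1),K_r(i),K_r(i+1)).
\]
The machine halts if and only if some $K_r(i)$ is in $H$. Put $T_r(i):=K_r(i-r)$. Then
\[
T_{r+1}(i)=\delta(T_r(i-2),T_r(i-1),T_r(i)),
\]
and $T_r(i)=\square$ for $i<0$.

Let $Q:=\{0,\halt\}\cup(\{+,-\}\times\Sigma^3)$. If $q'$ or $q''$ is $\halt$, put $F(q',q''):=\halt$. Otherwise let
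\[
(\varepsilon,w):=\begin{cases}
(+,*)&\text{if }q''=0\text{ and }q'=0,\\
(-,\square)&\text{if }q''=0\text{ and }q'\neq0,\\
(\varepsilon'',\delta(u'',v'',w''))&\text{if }q''=(\varepsilon'',u'',v'',w'').
\end{cases}
\]
Let $(u,v):=(v',w')$ if $\varepsilon$ is $-$ and $q'=(\varepsilon',u',v',w')$, and let $(u,v):=(\square,\square)$ in all other cases. Put $F(q',q''):=\halt$ if $w\in H$, and $F(q',q''):=(\varepsilon,u,v,w)$ otherwise.

Consider the run with delay $p$, and write $j\geq1$ as $rp+i+1$ with $r\geq0$ and $0\leq i<p$. Suppose that $\halt$ does not occur before position $j$. We claim that $s_j=\halt$ if $T_r(i)\in H$, and that otherwise
\[
s_j=(\varepsilon,T_r(i-2),T_r(i-1),T_r(i)),
\]
where $\varepsilon$ is $+$ exactly when $i=0$. The proof is by induction on $j$. If $r=0$, then $s_{j-p}=0$, and $s_{j-1}=0$ exactly when $i=0$. So $\varepsilon$ is as stated and $w=T_0(i)$. If $r>0$, the induction hypothesis for $j-p$ gives the stated $\varepsilon$ and $w=T_r(i)$. In both cases $(u,v)=(T_r(i-2),T_r(i-1))$: for $i=0$ both symbols are blank, and for $i>0$ we use the induction hypothesis for $j-1$.

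Thus $\halt$ occurs in the run with delay $p$ if and only if $T_r(i)\in H$ for some $r\geq0$ and $0\leq i<p$. This happens for some $p\geq2$ if and only if the machine halts.
\end{proof}

\section*{Appendix B: Preservation of stratified sentences}

\begin{proof}[Proof of Lemma \ref{lem:perm}]
For $n\geq0$ let $\pi^{(n)}:=\eta^{-n-1}(\pi)$, which is a permutation of $V$ in $\mc M$. Let $\kappa_0$ be the identity function of $\mc M$, and put
\[
\kappa_{n+1}(z):=\{\kappa_n(w):w\in\pi^{(n)}(z)\}.
\]
The right-hand side is a stratified term, with parameters $\kappa_n$ and $\pi^{(n)}$, of the same type as $z$. By induction, each $\kappa_n$ is a set of $\mc M$ and a permutation of $V$ there. So $h_n(y):=\kappa_n(\eta^{-n}y)$ defines a bijection of $M$, and
\[
y\mathrel Ex\;\Leftrightarrow\;\eta^{-n}y\in\pi^{(n)}(\eta^{-n-1}x)\;\Leftrightarrow\;h_n(y)\in h_{n+1}(x).
\]
Let $\varphi(x_1,\ldots,x_l)$ be stratified by non-negative types, with $x_i$ of type $n_i$. An induction on $\varphi$ shows that
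\[
(M,E)\vDash\varphi(x_1,\ldots,x_l)\quad\Leftrightarrow\quad\mc M\vDash\varphi(h_{n_1}(x_1),\ldots,h_{n_l}(x_l)).
\]
The atomic cases follow from the previous display and the injectivity of the $h_n$, and the quantifier case from their surjectivity. For sentences this is the assertion of the lemma.
\end{proof}

\end{document}
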